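\documentclass[12pt,leqno]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\C}{\mathcal{C}^\ast}
\newcommand{\D}{\mathcal{D}^\ast}

\begin{document}

\title{{\Large \bf Ky Fan's theorem for oriented matroids\\
by halving and deletion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
R.~\v Zivaljevi\'c showed in \cite{Ziv} that the alternating label
sets in Ky Fan's theorem can be replaced by the cocircuits of any
uniform oriented matroid. His proof rests on a strong form of the
topological representation theorem and on intersection theory in
projective space. We prove the same result (Theorem~\ref{thm:main})
by a short induction that uses only the cocircuit axioms and the
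formula for the cup product. Each step cuts a symmetric cycle in half
and deletes one element of the oriented matroid.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ky Fan strengthened Tucker's lemma to a parity statement about
antipodal labellings. Let $K$ be a finite simplicial complex with a
simplicial involution $\nu$, and write $\pm[m]=\{\pm1,\ldots,\pm m\}$.
A map $\lambda:{\rm vert}(K)\rightarrow\pm[m]$ is a {\em Fan
labelling} if
\begin{enumerate}
 \item[(a)] $\lambda(\nu v)=-\lambda(v)$ for every vertex $v$,
 \item[(b)] no edge of $K$ has opposite labels at its two ends.
\end{enumerate}
The set of labels on a simplex $\sigma$ is denoted by
$\lambda(\sigma)$.

\begin{theo}{\em (\cite{Fan52})}\label{thm:fan}
For every Fan labelling of a centrally symmetric triangulation of
$S^n$, an odd number of $n$-simplices have a label set of the form
$\{k_0,-k_1,\ldots,(-1)^nk_n\}$ with $1\leq k_0<\ldots<k_n\leq m$. In
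particular $m>n$.
\end{theo}

\noindent Motivated by the matroid versions of Sperner's lemma due to
Lov\'asz \cite{Lov80} and Lindstr\"om \cite{Lind81}, \v Zivaljevi\'c
\cite{Ziv} replaced the alternating sets by the cocircuits of a
uniform oriented matroid, and the sphere by a manifold with a free
involution. The parity is then a Stiefel-Whitney number. His argument
represents the oriented matroid by a pseudosphere in $S^{m-1}$, using
the Brylawski-Ziegler refinement \cite{BryZie} of the Folkman-Lawrence
theorem. It then uses central symmetry, transversality and Poincar\'e
duality to read the count as an intersection number.

Musin \cite{Mus} and Frick and Wellner \cite{FW} later obtained
theorems of Fan type from vector configurations. In particular
\cite[Theorem~2.2]{FW} gives the case of a realizable oriented matroid
and a sphere, using the fact that an odd self-map of a sphere has odd
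degree. These arguments need the vectors, and we know of no proof for
general uniform oriented matroids other than that of \cite{Ziv}.

Our aim is to prove the full theorem by counting. The scheme is Fan's
own, namely to pass from a hemisphere to its boundary; see also
\cite{PS} and \cite{GM}. As in \cite{Lind81} we work with cycles
instead of manifolds, and as in Yang's index theory \cite{Yang} any
half of a symmetric cycle may serve as a hemisphere. What we add is
the choice of the half: we take one that avoids the label $-m$. Its
boundary then avoids both $m$ and $-m$, and the count on it is the
count for the oriented matroid with $m$ deleted.

\section{Cocircuits and symmetric cycles in brief}

The two lemmas of this section are standard in substance. We prove
both, so that the whole argument is on the page.

\subsection{Cocircuits of a uniform oriented matroid}\label{sec:om}

A {\em signed set} is a subset $X\subset\pm[m]$ with no two opposite
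elements. Its {\em support} is $\{|x| : x\in X\}$. Let $\mathcal{M}$
be a uniform oriented matroid of rank $m-n$ on $[m]$, where
$m\geq n\geq0$. We use only the following properties of its set $\C$
of cocircuits.
\begin{enumerate}
 \item[(C1)] Every cocircuit has $n+1$ elements, and every
 $(n+1)$-subset of $[m]$ is the support of exactly two cocircuits,
 which are opposite.
 \item[(C2)] Let $X,Y$ be cocircuits whose supports have a union $S$
 of size $n+2$, and let $x\in X$, $-x\in Y$. Then $X\cup Y$ contains a
 cocircuit with support $S\setminus\{|x|\}$.
\end{enumerate}
The first expresses uniformity, and the second is a special case of
the elimination axiom \cite[Chapter~3]{B+}. If $n\geq1$, put
$$
\D=\{X\setminus\{m,-m\} \mid X\in\C,\ m\in X \mbox{ or } -m\in X\}.
$$
These are the cocircuits of the deletion $\mathcal{M}\setminus m$.
They satisfy (C1) and (C2) with $(m-1,n-1)$ in place of $(m,n)$, as
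one sees by adding $m$ to the supports in question.

The next lemma is the familiar uniqueness of a nondegenerate pivot in
linear programming.

\begin{lemma}\label{lem:pivot}
Assume {\em (C1)} and {\em (C2)}. Let $x_0,\ldots,x_{n+1}\in\pm[m]$,
with repetitions allowed but no two opposite. Then
$X_i=\{x_j \mid j\neq i\}$ is a cocircuit for no index $i$ or for
exactly two.
\end{lemma}

\noindent
{\bf Proof:} If $x_p=x_q$ with $p\neq q$, then $X_p=X_q$ and every
other $X_i$ is too small to be a cocircuit. So assume that
$T=\{x_0,\ldots,x_{n+1}\}$ has $n+2$ elements, let $S$ be its support,
and suppose that $X_0$ is a cocircuit.

{\em There is a second one.} By (C1) there are cocircuits $Y\ni x_0$
with support inside $S$. Choose one with $|Y\setminus T|$ least. If
$-x_j\in Y$, then (C2) gives a cocircuit in $X_0\cup Y$ with support
$S\setminus\{|x_j|\}$. It contains $x_0$ and has fewer elements
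outside $T$, which is impossible. Hence $Y\subset T$, so $Y=X_i$ for
some $i\neq0$.

{\em There is no third one.} If, say, $X_0,X_1,X_2$ are cocircuits,
then (C2) gives a cocircuit in $X_0\cup(-X_1)$ with the same support
as $X_2$. It contains $x_1$ and $-x_0$, so it is neither $X_2$ nor
$-X_2$. This contradicts (C1). \hfill$\square$

\subsection{The Stiefel-Whitney number of a symmetric cycle}
\label{sec:sw}

Let $K$ carry a Fan labelling. Chains and cochains have coefficients
in $\Zt$, and a chain is identified with a set of simplices. By (a)
and (b), no simplex contains both $v$ and $\nu v$. A {\em symmetric
$n$-cycle} is an $n$-chain $Z$ with $\nu Z=Z$ and $\partial Z=0$, the
last condition being void for $n=0$. A {\em half} of $Z$ is a set $H$
consisting of one simplex from each pair $\{\sigma,\nu\sigma\}$ in
$Z$. Thus $Z=H+\nu H$.

Order the pairs $\{v,\nu v\}$ linearly, and list the vertices of each
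simplex in this order. Then $K/\Zt$ is a $\Delta$-complex. Its
cochains are the $\nu$-invariant cochains of $K$, with the usual cup
product \cite[Section~3.2]{Hat}. Put $s(v)=0$ if $\lambda(v)>0$ and
$s(v)=1$ otherwise, so that $s(v)+s(\nu v)=1$. The cocycle
$u=\delta s$ is $\nu$-invariant. Its sum along a loop in $K/\Zt$ is
$1$ exactly when the loop lifts to a non-closed path, so $u$
represents the first Stiefel-Whitney class $w_1$ of the covering
$K\rightarrow K/\Zt$. Define
$$
w(Z)=u^n(H)\in\Zt ,
$$
where $H$ is any half of $Z$ and $u^0=1$. The choice of $H$ does not
matter, since $u^n$ is invariant. If $Z$ consists of all $n$-simplices
of a closed $n$-manifold $M$, then $H$ projects onto the fundamental
cycle of $M/\Zt$, and $w(Z)$ is the Stiefel-Whitney number
$w(M)=w_1^n([M/\Zt])$.

The following recursion is the one by which Yang \cite{Yang} defines
the index of a symmetric cycle.

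\begin{lemma}\label{lem:half}
If $H$ is a half of a symmetric $n$-cycle $Z$ and $n\geq1$, then
$\partial H$ is a symmetric $(n-1)$-cycle and $w(\partial H)=w(Z)$.
\end{lemma}

\noindent
{\bf Proof:} The cycle $\partial H$ is symmetric because
$\partial H+\nu\,\partial H=\partial Z=0$. Let $G$ be a half of it.
Since $u^n=\delta(s\smile u^{n-1})$ and $s(v)+s(\nu v)=1$,
$$
w(Z)=(s\smile u^{n-1})(G+\nu G)=u^{n-1}(G)=w(\partial H).
\eqno{\square}
$$

\section{The oriented matroid form of Ky Fan's theorem}

\begin{theo}{\em (\cite[Theorem~3.1]{Ziv})}\label{thm:main}
Let $M$ be a closed triangulated $n$-manifold with a free simplicial
involution $\nu$ and a Fan labelling
$\lambda:{\rm vert}(M)\rightarrow\pm[m]$. Let $\C$ be the set of
cocircuits of a uniform oriented matroid of rank $m-n$ on $[m]$. For
$\tau\in\C$ let $\alpha(\tau)$ be the number of $n$-simplices $\sigma$
with $\lambda(\sigma)=\tau$. Then
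\begin{equation}\label{eqn:main}
w(M)\equiv\frac12\sum_{\tau\in\C}\alpha(\tau)
=\sum_{[\tau]\in\C/\Zt}\alpha(\tau)\pmod 2 .
\end{equation}
\end{theo}

\noindent The statement in \cite{Ziv} gives the size of a cocircuit as
$n$, a misprint for $n+1$. It also assumes that $M$ is connected,
which we do not need.

\medskip\noindent
{\bf Proof:} For a symmetric $n$-cycle $Z$, let $N(Z,\C)$ be the
number of pairs $\{\sigma,\nu\sigma\}$ in $Z$ with
$\lambda(\sigma)\in\C$. Since $\alpha(\tau)=\alpha(-\tau)$, the middle
and right-hand expressions in (\ref{eqn:main}) both equal $N(M,\C)$.
We show by induction on $n$ that
\begin{equation}\label{eqn:cycle}
N(Z,\C)\equiv w(Z)\pmod 2
\end{equation}
for all $m\geq n$, every family $\C$ satisfying (C1) and (C2), and
every symmetric $n$-cycle $Z$ with labels in $\pm[m]$ in a Fan
labelled complex.

If $n=0$, every single label is a cocircuit, so both sides count the
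pairs of vertices in $Z$.

Let $n\geq1$. By (a) and (b), $\sigma$ and $\nu\sigma$ cannot both
carry the label $-m$. Hence {\em $Z$ has a half $H$ on which the label
$-m$ does not occur}. This label does not occur on $\partial H$
either. Since $\partial H$ is symmetric, its labels lie in $\pm[m-1]$.

Call an $(n-1)$-simplex $\rho$ a {\em door} if
$\lambda(\rho)\cup\{m\}\in\C$. For $\sigma\in H$, apply
Lemma~\ref{lem:pivot} to the $n+1$ labels of $\sigma$ followed by $m$.
No two of these are opposite, by (b) and the choice of $H$. The lemma
says that $\sigma$ has an odd number of doors among its facets exactly
when $\lambda(\sigma)\in\C$. Summing over $\sigma\in H$ gives
$$
N(Z,\C)\equiv\#\{\mbox{doors in }\partial H\}\pmod 2 .
$$

Now let $\rho\in\partial H$. By definition, $\lambda(\rho)\in\D$ if
and only if one of $\lambda(\rho)\cup\{m\}$ and
$\lambda(\rho)\cup\{-m\}$ is in $\C$, that is, if and only if $\rho$
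or $\nu\rho$ is a door. By (C1) they are not both doors, since these
two signed sets have the same support and are neither equal nor
opposite. So the number of doors in $\partial H$ is
$N(\partial H,\D)$. The induction hypothesis and Lemma~\ref{lem:half}
give
$$
N(Z,\C)\equiv N(\partial H,\D)\equiv w(\partial H)=w(Z)\pmod 2 .
\eqno{\square}
$$

\begin{cor}\label{cor:sphere}
If $w(M)=1$, as for $S^n$ with the antipodal map, then the number of
antipodal pairs of $n$-simplices labelled by cocircuits is odd. In
particular Theorem~\ref{thm:fan} holds.
\end{cor}

\noindent
{\bf Proof:} The first claim is (\ref{eqn:main}). For the second,
first enlarge the range of labels, if necessary, so that $m\geq n$.
The sets $\pm\{k_0,-k_1,\ldots,(-1)^nk_n\}$ are the circuits of the
alternating oriented matroid of rank $n$ on $[m]$
\cite[Section~9.4]{B+}. Hence they are the cocircuits of its dual,
which is uniform of rank $m-n$. \hfill$\square$

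\section{The cochain form}

Signed sets are the faces of the boundary $\partial\lozenge^m$ of the
crosspolytope with vertex set $\pm[m]$. The indicator function
$C_{\mathcal{M}}$ of $\C$ is therefore an invariant $n$-cochain on
$\partial\lozenge^m$, that is, a cochain on
$\partial\lozenge^m/\Zt=\mathbb{R}P^{m-1}$. The proof of the following
companion result is sketched in \cite{Ziv}.

\begin{theo}{\em (\cite[Theorem~4.1]{Ziv})}\label{thm:cochain}
For a uniform oriented matroid $\mathcal{M}$ of rank $m-n$ on $[m]$,
the cochain $C_{\mathcal{M}}$ is a cocycle representing
$w_1^n\in H^n(\mathbb{R}P^{m-1};\Zt)$.
\end{theo}

\noindent
{\bf Proof:} Lemma~\ref{lem:pivot} says that
$\delta C_{\mathcal{M}}=0$. Label each vertex of $\partial\lozenge^m$
by itself. The cycles of the quotient correspond to the symmetric
cycles of $\partial\lozenge^m$, so by (\ref{eqn:cycle}) the cocycles
$C_{\mathcal{M}}$ and $u^n$ agree on all cycles. Over a field this
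means that they are cohomologous. \hfill$\square$

\medskip\noindent
{\bf Remark:} A reader willing to quote
$H^n(\mathbb{R}P^{m-1};\Zt)=\{0,w_1^n\}$ can obtain both theorems from
Lemma~\ref{lem:pivot} alone. For $m=n$ the group is zero. For $m>n$,
the cocycle $C_{\mathcal{M}}$ takes the value $1$ on the subspace
$\mathbb{R}P^n$ spanned by the first $n+1$ coordinates, because
exactly one pair of cocircuits has support $[n+1]$. Its class is
therefore $w_1^n$. Pulling back along the equivariant simplicial map
$\lambda:M\rightarrow\partial\lozenge^m$ and evaluating on $[M/\Zt]$
gives (\ref{eqn:main}).

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} treats realizable and
non-realizable oriented matroids alike. It needs no representation
theorem, no duality or transversality, no form of the Borsuk-Ulam
theorem, and no computation of a homology group. Topology enters only
to identify the number $u^n(H)$ with $w(M)$.

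The final section of \cite{Ziv} raises the prospect of inductive
proofs by standard oriented matroid methods, and the argument above is
one. Passing from manifolds to cycles is what makes it work. The
boundary of a half chosen by its labels need not be a manifold, but it
is always a symmetric cycle.

If the order in Section~\ref{sec:sw} is chosen so that $|\lambda|$ is
nondecreasing, then $u^n(\sigma)=1$ exactly when $\lambda(\sigma)$ is
an alternating set of size $n+1$. Thus (\ref{eqn:cycle}) can be read
with no topology at all: on a symmetric cycle, the count given by any
uniform oriented matroid has the same parity as Fan's count. For
further connections between Fan's theorem and the powers of $w_1$, see
\cite{PZ}.

\end{document}
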